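\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A determinant proof of the finite field Kakeya bound\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Kakeya set in $\F_q^3$ has more than $q^3/4$ points by counting the roots of one explicit polynomial in one variable. This contains the bound $0.2107q^3$ of Lund, Saraf and Wolf. We also obtain their bound $0.38q^3$ for Nikodym sets from a single variance computation.
\end{abstract}

\section{Introduction}

Write $\F_q$ for the field with $q$ elements. A set $K\subseteq\F_q^n$ is a \textit{Kakeya set} if it contains a translate of every one-dimensional subspace.

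Answering a question of Wolff \cite{Wolff}, Dvir \cite{Dvir} proved that such a set has at least $q^n/n!$ points. The constant was improved by Saraf and Sudan \cite{SS} and by Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, using polynomials that vanish with multiplicity. For $n=3$ the better of these constants is $5/24$, which Lund, Saraf and Wolf \cite{LSW} raised to $0.2107$ for large $q$. Bukh and Chao \cite{BC} later proved $|K|\geq(2-1/q)^{-(n-1)}q^n$. For fixed $n$ this asymptotically matches a construction of Dvir (see \cite{SS}).

A set $\N\subseteq\F_q^n$ is a \textit{Nikodym set} if every point $p\in\F_q^n$ lies on a line whose other points all belong to $\N$. Lund, Saraf and Wolf also proved that $|\N|\geq 0.38q^3$ when $n=3$ and $q$ is large.

This paper gives short proofs of both theorems of \cite{LSW}. The bounds themselves are known, and the proofs do not rely on any of the papers cited.

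\subsection{Kakeya sets: Background and our proof}

\begin{theorem}\label{th:Kakeya}
For every prime power $q$ and every Kakeya set $K\subseteq\F_q^3$,
$$|K|\geq\frac{q^3+q^2}{4}.$$
In particular, $|K|\geq 0.2107q^3$.
\end{theorem}

The last assertion is Theorem 1.1 of \cite{LSW}, here with no restriction on $q$. The proof in \cite{LSW} assigns multiplicities to the points at random, controls them with Chernoff bounds, and ends with a numerical optimization.

The simplest earlier proof we know is that of Bukh and Chao \cite[Section 2]{BC}, to whom the bound $(q^3+q^2)/4$ is due. They choose a space of polynomials in three variables, with cutoffs on the total degree and on two of the individual degrees. If $K$ is too small, a dimension count gives a nonzero member that vanishes on $K$ together with its gradient. They restrict it to the lines of $K$, pass to its top homogeneous part, and dehomogenize, reaching a polynomial in two variables with too many zeros.

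Our proof is direct and uses polynomials in one variable only. It needs no interpolation, no multiplicities in several variables, no homogeneous parts, and no cutoff on the total degree. We write down a determinant $D(t)$ and make two observations:
\begin{itemize}
\item its degree is $q^3-q^2$, by Vandermonde's determinant;
\item it has a root of high order at each height where $K$ has few points, because a determinant with two equal rows is zero.
\end{itemize}
The model is the planar case. For lines $x=f_a(t)$ with distinct slopes $a\in\F_q$, the determinant $\det(f_a(t)^i)$ is the product of the differences $f_a(t)-f_{a'}(t)$, so its roots record the crossings of the lines. We take the same determinant with two coordinates in place of one.

Several ideas are borrowed. Playing the size of a determinant of monomials against its local vanishing is the determinant method of Bombieri and Pila \cite{BP}. Lemma \ref{le:roots} follows Heath-Brown's $p$-adic form of that method \cite{HB}, with $t-z$ in place of a prime. The monomials $x^iy^j$ with $i,j<q$ appear in \cite{SS,BC}, and our factor $4$ comes, as in \cite{BC}, from terms of order at most one in a local expansion. Koll\'ar \cite{Kollar} bounds intersections of lines by a related comparison of local and global quantities, using the arithmetic genus. We have not seen the determinant below applied to Kakeya sets before.

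Theorem \ref{th:Kakeya} is proved in Section \ref{sec:Kakeya}.

\subsection{Nikodym sets: Background and our proof}

Nikodym sets are conjectured to have $(1-o(1))q^n$ points. This is known in bounded characteristic \cite{GKS}; see \cite{HPVZ} for a recent account. The following is Theorem 1.3 of \cite{LSW}, with an explicit range of $q$.

\begin{theorem}\label{th:Nikodym}
If $q\geq 700$, then every Nikodym set $\N\subseteq\F_q^3$ satisfies $|\N|\geq 0.38q^3$.
\end{theorem}

The proof in \cite{LSW} applies the expander mixing lemma to the point-line incidence graph, and so needs the eigenvalues of that graph. We use only the standard fact that the points of a random line are pairwise independent \cite{CG}. The idea is not new: second moments were used for tangent lines in the plane by Bruen and Thas \cite{BT}, and as a substitute for eigenvalues in incidence bounds by Murphy and Petridis \cite{MP}.

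Theorem \ref{th:Nikodym} is proved in Section \ref{sec:Nikodym}.

\section{Kakeya sets in 3 dimensions}\label{sec:Kakeya}

\subsection{The determinant and two lemmas}

Let $K\subseteq\F_q^3$ be a Kakeya set. For each $(a,b)\in\F_q^2$, fix a line of $K$ with direction $(a,b,1)$ and write it as
$$\ell_{a,b}=\{(f_{a,b}(t),\,g_{a,b}(t),\,t) : t\in\F_q\},$$
where $f_{a,b}(t)-at$ and $g_{a,b}(t)-bt$ are constants. Define
$$D(t)=\det\big(f_{a,b}(t)^i\,g_{a,b}(t)^j\big)\in\F_q[t].$$
The $q^2$ rows are indexed by $(a,b)\in\F_q^2$, and the $q^2$ columns by $(i,j)$ with $0\leq i,j<q$. As usual, $0^0=1$.

\begin{lemma}\label{le:degree}
The polynomial $D$ is nonzero and has degree $q^3-q^2$.
\end{lemma}

\begin{proof}
The entries of column $(i,j)$ have degree at most $i+j$, and their coefficients of $t^{i+j}$ are $a^ib^j$. So $\deg D\leq\sum_{i,j}(i+j)=q^3-q^2$, and the coefficient of $t^{q^3-q^2}$ in $D$ is $\det(a^ib^j)$. This is nonzero, since $(a^ib^j)$ is the tensor square of the invertible Vandermonde matrix $(a^i)$.
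\end{proof}

For $z\in\F_q$, let $K_z$ be the set of points of $K$ with third coordinate $z$.

\begin{lemma}\label{le:roots}
The order of vanishing of $D$ at $t=z$ is at least $2q^2-4|K_z|$.
\end{lemma}

\begin{proof}
Put $s=t-z$. The line $\ell_{a,b}$ meets $K_z$ in one point $p=(x,y,z)$, so its row has entries $(x+as)^i(y+bs)^j$. By the binomial theorem, this row equals
$$\sum_{0\leq u,v<q}a^ub^v\,s^{u+v}\,R_{p,u,v},$$
where the vector $R_{p,u,v}=\big(\binom{i}{u}\binom{j}{v}x^{i-u}y^{j-v}\big)_{i,j}$ depends only on $p,u,v$. (Its entries with $i<u$ or $j<v$ are zero.)

Expand $D$ by linearity in each row. Each term selects one vector $R_{p,u,v}$ for every row, and is zero if some triple $(p,u,v)$ is selected twice. So in a nonzero term, at most $|K_z|$ rows have $u+v=0$, at most $2|K_z|$ rows have $u+v=1$, and the remaining rows have $u+v\geq 2$. The exponent of $s$ in such a term is therefore at least $2q^2-2\cdot|K_z|-1\cdot 2|K_z|$.
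\end{proof}

\subsection{Proof of Theorem \ref{th:Kakeya}}

\begin{proof}
The orders of vanishing of a nonzero polynomial add up to at most its degree. By Lemmas \ref{le:degree} and \ref{le:roots},
$$q^3-q^2\;\geq\;\sum_{z\in\F_q}\big(2q^2-4|K_z|\big)\;=\;2q^3-4|K|.$$
Hence $4|K|\geq q^3+q^2$.
\end{proof}

\subsection{A by-product}

The same expansion gives more, although nothing above depends on this. Let $m_p$ be the number of lines $\ell_{a,b}$ through $p$. Let $w(m)$ be the sum of the first $m$ terms of the sequence $0,1,1,2,2,2,3,\dots$, which lists the values of $u+v$ in order. In a nonzero term of the expansion, the rows belonging to $p$ select distinct pairs $(u,v)$, so they contribute at least $w(m_p)$ to the exponent of $s$. Summing over all heights gives
$$\sum_{p\in\F_q^3}w(m_p)\leq q^3-q^2.$$
The $r$th term of the sequence is at least $\sqrt r-1$, so $w(m)+m\geq\frac23m^{3/2}$. Since $\sum_p m_p=q^3$, we obtain $\sum_p m_p^{3/2}<3q^3$. This is a Kakeya maximal estimate of the kind proved by Ellenberg, Oberlin and Tao \cite{EOT}, with an explicit constant.

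\section{Nikodym sets in 3 dimensions}\label{sec:Nikodym}

\begin{proof}[Proof of Theorem \ref{th:Nikodym}]
Let $S=\F_q^3\setminus\N$ and write $|S|=cq^3$. We may assume $c>0$. Choose $x,v\in\F_q^3$ independently and uniformly, allowing $v=0$, and let $X$ be the number of $t\in\F_q$ with $x+tv\in S$. For $t\neq t'$ the map $(x,v)\mapsto(x+tv,x+t'v)$ is a bijection. So $X$ counts $q$ pairwise independent events of probability $c$, and it has mean $cq$ and variance $qc(1-c)$.

Each point of $S$ lies on a line that meets $S$ nowhere else. These $cq^3$ lines are distinct, and each is parametrized by $q(q-1)$ of the $q^6$ pairs $(x,v)$. Thus $\mathbb{P}[X=1]\geq c(q-1)/q^2$. The contribution of this event to the variance shows that
$$qc(1-c)\geq\frac{c(q-1)}{q^2}\,(cq-1)^2.$$
Dividing by $cq$,
$$1-c\geq\Big(1-\frac1q\Big)\Big(c-\frac1q\Big)^2\geq c^2-\frac3q.$$
For $q\geq700$ this gives $c^2+c<1.0044=0.62^2+0.62$. Hence $c<0.62$ and $|\N|>0.38q^3$.
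\end{proof}

\end{document}
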